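\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\tl}{\underline\theta}
\newcommand{\tu}{\overline\theta}
\newcommand{\xl}{\underline x}
\newcommand{\xu}{\overline x}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\title{A Folk Theorem for Selling Quality\\ under Limited Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller bargains with a privately informed buyer over quality and price, making one offer per period. Quality has a strictly convex cost, each type has a unique efficient quality, and gains from trade are bounded away from zero. We prove a folk theorem for this canonical model, with a continuum of types and public randomization. As the parties become patient, the seller's equilibrium payoffs converge to the whole interval between the pooling profit and the Mussa--Rosen commitment profit. Equilibria approximate every menu that leaves no rent to the lowest type and earns at least the pooling profit. No hazard-rate or no-exclusion condition is required. If a positive minimum quality is imposed, the seller can still approach the profit of the best menu that serves everyone. Nonunique efficient allocations are therefore not needed for a folk theorem in the gap case. It is enough that quality can be degraded.
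\end{abstract}

\section{Introduction}

Many negotiations determine what is sold as well as its price. A supplier whose proposal is turned down can come back with a different specification. The buyer knows this when she considers the first proposal. How much of the profit from quality discrimination survives?

For a good of fixed quality the answer is classical. If even the lowest buyer type generates positive surplus, the \emph{gap case}, then under standard conditions equilibrium is essentially unique, and a patient seller earns only that type's surplus \citep{Coase,FLT,GSW}. \citet{Li} shows that consumer data behave differently. With one offer per period and a no-exclusion condition, payoffs between the pooling and commitment profits can all be sustained despite the gap. He traces this to free disposal and costless provision, which make the efficient dataset nonunique. For costly quality, his two-type benchmark instead concludes that equilibrium is essentially unique and becomes efficient.

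This paper shows that the folk theorem holds for costly quality too. We take the model of \citet{MR}, with any smooth, strongly convex cost and any positive continuous type density, and let the seller make one quality--price offer per period. Our main result identifies the limit of the set of equilibrium profits: it is the interval from the pooling profit to the commitment profit. We also identify all limits of the buyer's equilibrium payoffs, type by type. Beyond static incentive compatibility, limited commitment imposes just two restrictions on them. The lowest type earns no rent, and the corresponding menu earns the seller at least as much as pooling.

The reason is that a quality dimension lets low types trade before high types. Suppose the buyer expects the market-clearing offer to arrive after some delay. An immediate offer of proportionally lower quality, priced at the lowest type's value, gives every type the same payoff as waiting for that offer. Low types can accept it in any proportion, while high types wait for an intervening offer of high quality. The seller is not indifferent between these two ways of serving low types. Delay costs him a first-order amount, whereas a small reduction from efficient quality costs a second-order amount. The last few periods of bargaining therefore admit equilibria with different profits. The difference is tiny, but it can be amplified until it disciplines the seller's conduct toward the entire market.

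The high-profit equilibria do not depend on letting the buyer exit with a worthless good. Our second theorem imposes any minimum quality below the lowest type's efficient quality. The seller can still approach the profit of the best menu that serves all types.

\subsection{Relation to Literature}

The closest paper is \citet{Li}, whose protocol we adopt, adding a public signal. In his model immediate pooling is an exact equilibrium for every discount factor. It then serves as a punishment, as the Coasian equilibrium does in the no-gap folk theorem of \citet{ADa}. His pooling equilibrium requires the seller to be willing to repeat the product he last offered, which fails with strictly convex costs. Most of our work goes into constructing a substitute. Section~\ref{sec:two} shows that his two-type uniqueness result depends on how the low type breaks ties.

\citet{Kumar} studies intertemporal price--quality discrimination with a continuum of types. He reports that the market is served from the top down and that profit converges to the pooling profit. We have not compared his equilibrium conditions with ours in detail, but those conclusions do not hold for all perfect Bayesian equilibria of the game studied here. Sellers who post several products at once are known to retain market power \citep{Wang,Inderst,NS}. \citet{Whitmeyer} studies how the number of goods for sale interacts with patience. Our seller has one good and never posts a menu.

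Serving low types first is the ``leapfrogging'' of \citet{AKK}, who use it to approach the commitment payoff in veto bargaining. We also use their observation that a profitable first offer bounds the best equilibrium payoff from below, even when other equilibria are unknown. In their model, single-peaked preferences allow low types to be removed altogether. Outside options do the same in \citet{BP}. Here an offer of positive quality can only thin out the lowest types, unless it clears the market, so their continued presence has to be managed in equilibrium. Finally, the idea of amplifying multiplicity near the end of a game comes from \citet{BK}. Our recursive method is that of \citet{APS}, and public randomization secures existence, as in \citet{HRR}.

\section{Model}

\subsection{Primitives}

\paragraph{Buyer.} The buyer (she) privately knows her type $\theta\in\Theta=[\tl,\tu]$, where $0<\tl<\tu$. The prior $\mu$ has a continuous density $f\ge m>0$. Buying quality $x$ at price $p$ gives her $\theta x-p$.

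\paragraph{Seller.} The seller (he) can supply any quality in $[\xl,\xu]$, where $\xl\ge0$, and earns $p-c(x)$. The cost $c$ is increasing and twice continuously differentiable on $[0,\xu]$, with $c(0)=0$ and $c''>0$. Prices lie in a compact interval containing $[0,\tu\xu]$ in its interior.

\begin{assumption}[Interior Efficient Quality]
$c'(\xl)<\tl<\tu<c'(\xu)$.
\end{assumption}

The efficient quality $x^e(\theta)$ solves $c'(x)=\theta$ and generates surplus $S(\theta)=\theta x^e(\theta)-c(x^e(\theta))$. Write $x_0=x^e(\tl)$ and $S_0=S(\tl)$. Since $S_0>0$, we are in the gap case. The \emph{pooling offer} is $(x_0,\tl x_0)$. It earns $S_0$ and gives type $\theta$ the payoff
\[
P(\theta)=x_0(\theta-\tl).
\]

\subsection{Timing and Solution Concept}

Each period $0,1,\ldots$ begins with an independent, uniformly distributed public signal. The seller then names one pair $(x,p)$, and the buyer accepts or rejects. Acceptance ends the game. Payoffs are discounted by $\delta\in(0,1)$, and perpetual disagreement yields zero.

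An \emph{equilibrium} is a perfect Bayesian equilibrium in Borel behavioral strategies. The seller and every buyer type optimize after every history. Signals and offers do not move beliefs. After the rejection of any offer, on or off the path, Bayes' rule applies if rejection had positive probability.

We summarize an equilibrium by the seller's expected profit $V$ and the buyer's payoff function $W:\Theta\to\mathbb R$. Let $SE(\delta)$ be the set of equilibrium profits.

\section{Benchmarks}\label{sec:bench}

Let $\mathcal U$ be the set of convex functions on $\Theta$ that vanish at $\tl$ and have slopes in $[\xl,\xu]$. Each $U\in\mathcal U$ describes an incentive-compatible menu in which type $\theta$ buys quality $U'(\theta)$ and earns $U(\theta)$. For an absolutely continuous measure $\nu$, define
\[
\Pi(U,\nu)=\int\big[\theta U'(\theta)-c(U'(\theta))-U(\theta)\big]\dd\nu,
\qquad
\Pi^*(\nu)=\max_{U\in\mathcal U}\Pi(U,\nu).
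\]
We omit $\nu$ when it is the prior. The functional $\Pi$ is concave in $U$. It is also continuous in the uniform norm, because derivatives of convergent convex functions converge almost everywhere.

If $\xl=0$, exclusion amounts to selling quality zero, and $\Pi^*$ is the commitment profit of \citet{MR}. If $\xl>0$, it is the profit of the best menu that serves everyone. In both cases $\Pi^*>S_0$: add to the pooling offer the efficient quality of an interior type, priced to leave that type indifferent.

\begin{proposition}[Equilibrium Bounds]\label{prop:bounds}
For every $\delta$ an equilibrium exists. In every equilibrium, $W$ is convex with slopes in $[0,\xu]$, $W(\tl)=0$, and $S_0\le V\le\Pi(W)$.
\end{proposition}

These bounds are familiar. The upper one is the reduction to static mechanisms of \citet{ADb}. The question is whether equilibrium imposes anything more.

\section{Main Results}\label{sec:main}

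\begin{theorem}[A Folk Theorem for Quality]\label{thm:folk}
Suppose $\xl=0$.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ and all $\delta$ sufficiently close to one,
\[
[S_0+\epsilon,\ \Pi^*-\epsilon]\ \subseteq\ SE(\delta)\ \subseteq\ [S_0,\ \Pi^*].
\]
\item[(ii)] A function $U$ is a uniform limit of equilibrium buyer payoffs as $\delta\to1$ if and only if $U\in\mathcal U$ and $\Pi(U)\ge S_0$.
\item[(iii)] For each such $U$, the equilibria can be chosen so that profit converges to $\Pi(U)$ and discounted quality converges in probability to $U'(\theta)$. Among types with $U'(\theta)>0$, the discount factor at the time of trade converges in probability to one.
\end{enumerate}
\end{theorem}

For example, with $c(x)=x^2/2$ and types uniform on $[1,2]$, the limit set of profits is $[1/2,\,2/3]$. The limit allocations include the efficient one, $x=\theta$, the pooling one, $x=1$, and the monopoly one, $x=2\theta-2$.

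High profits remain attainable when every offer must have positive quality.

\begin{theorem}[Minimum Quality]\label{thm:min}
For any $\xl\in[0,x_0)$,
\[
\liminf_{\delta\to1}\ \max SE(\delta)\ \ge\ \Pi^*\ >\ S_0.
\]
\end{theorem}

Thus any room to degrade the lowest type's efficient quality defeats the Coasian prediction. If the Mussa--Rosen optimum respects the minimum quality, the seller approaches the full commitment profit.

The proofs proceed in four steps. Write $\Delta=1-\delta$.

\paragraph{Multiplicity near the end.} We begin with small markets made up mostly of types near $\tl$. Such a market has an equilibrium in which the seller screens at most once and then pools. It also has a more profitable equilibrium, in which most low types leave first at a slightly reduced quality. The gain is of order $\Delta$ per buyer.

\paragraph{A punishment.} A higher type rejects any offer that falls short of what she expects next period by more than the cost of waiting. The seller's temptation to overcharge her is therefore only of order $\Delta$ per buyer. The multiplicity just described offsets this temptation for a small group of higher types, and so supports a whole range of prices for that group. We choose the group's mass to be large relative to $\Delta$. The resulting range of profits then offsets the temptation to overcharge everyone else. The outcome is a group of low types, of vanishing mass, whose presence allows the seller to be held close to $S_0$ per buyer. Since skimming fails, offers aimed at this group need a separate argument.

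\paragraph{Implementation.} The first offer clears the lowest types, except for that group. The seller then runs through the items of the desired menu, one per period, from the least to the most profitable. A vanishing residue of buyers remains and is served slowly. The delay is chosen so that waiting for the residue's terms is no better than buying from the menu. This proves Theorem~\ref{thm:min}.

\paragraph{Low profits at the prior.} The punishment applies only after the first offer has reshaped the market. The last step extends it to the prior.

\begin{proposition}[Low-Profit Equilibria]\label{prop:low}
If $\xl=0$, then $\min SE(\delta)\to S_0$ as $\delta\to1$.
\end{proposition}

Here the usual order of argument is reversed: high-profit equilibria are used to build the low-profit one. After an unexpected first offer, let the buyer anticipate a nearly optimal continuation for the seller. Expecting little rent, she is eager to accept. If the deviation is nevertheless profitable, we show that some attainable menu dominates it for every type while earning only slightly more than $S_0$. Everyone can then reject the deviation and wait for that menu.

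\section{Discussion}\label{sec:disc}

\subsection{Two Types}\label{sec:two}

The failure of uniqueness can be seen with two types and no public signal. Let $\tl$ and $\tu$ have probabilities $q_l,q_h>0$. A menu that gives the low type quality $y\le x_0$ and serves the high type efficiently can earn
\[
\Pi_2(y)=q_l\big[\tl y-c(y)\big]+q_h\big[S(\tu)-(\tu-\tl)y\big].
\]
Since $\Pi_2'(x_0)<0$, some distortion is always profitable.

\begin{proposition}[Two Types]\label{prop:two}
Consider the two-type game without public signals. Let $y\in[\xl,x_0)$ satisfy $y>0$ and $\Pi_2(y)>\Pi_2(x_0)$. As $\delta\to1$, there are equilibria whose profit tends to $\Pi_2(x_0)$. There are also equilibria whose profit tends to $\Pi_2(y)$ and in which, with probability tending to one, the low type immediately buys a quality tending to $y$.
\end{proposition}

In the second family the low type rejects the first offer with a tiny probability. Ordinary Coasian bargaining against the resulting posterior takes so long to reach her that the high type's rent stays low.

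Proposition~4 of \citet{Li} asserts uniqueness and limiting efficiency in this game with quadratic cost. Its proof takes an offer that leaves the low type exactly zero to clear the market. Proposition~\ref{prop:two} shows that this is a substantive restriction whenever $\xl<x_0$.

\subsection{Indifference and Randomization}

Our equilibria require some indifferent buyers to reject. In bargaining over price alone, acceptance by the lowest type is justified because the seller would otherwise shade his price slightly. That reasoning does not apply here. Shading the price of a degraded good would induce every type to buy it, which the seller wants to avoid.

Public randomization gives existence at arbitrary posteriors and lets us tune continuation payoffs exactly. We do not know whether Theorems~\ref{thm:folk} and~\ref{thm:min} hold without it. The equilibria we construct depend on history, and we make no claim about stationary equilibria.

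\section{Conclusion}

In the canonical model of quality discrimination, one offer per period supports every profit between pooling and commitment in the patient limit. Neither a gap nor a unique efficient quality restores the Coasian prediction. With a positive minimum quality we have shown that the best all-serving menu remains attainable, but we have not determined the whole limit set. That case, and multidimensional private information, remain open.

\appendix
\section{Proofs}

\subsection{Proofs of the Results in Section~\ref{sec:bench}}

Identify an offer $(x,p)$ with the affine function $\ell(\theta)=\theta x-p$, so that $P$ is the pooling offer. The \emph{margin} of the offer is $\pi(\ell)=p-c(x)$. For every $\theta$,
\begin{equation}\label{eq:surplus}
\pi(\ell)+\ell(\theta)\le S(\theta).
\end{equation}

A \emph{market} is a measure $\nu$ on $\Theta$ with mass $|\nu|\le1$. Markets carry the weak topology. Buyer payoff functions are suprema of affine functions, so they lie in the compact set $\mathcal W$ of convex functions with slopes in $[0,\xu]$ and values in $[0,\max_\ell\ell(\tu)]$.

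For $\nu\ne0$, let $E(\nu)$ be the set of equilibrium pairs $(V,W)$ under the belief $\nu/|\nu|$, with profit multiplied by $|\nu|$. Let $E(0)$ consist of the pairs $(0,W)$ such that $W$ arises in equilibrium under some belief.

A \emph{response} to $\ell$ at $\nu$ consists of a rejecting market $\rho\le\nu$ and a continuation $(V',W')\in E(\rho)$ such that
\begin{equation}\label{eq:resp}
\int(\ell-\delta W')^+\dd\rho=\int(\delta W'-\ell)^+\dd(\nu-\rho)=0.
\end{equation}
Its \emph{value} is the pair $\big(\pi(\ell)|\nu-\rho|+\delta V',\ \max\{\ell,\delta W'\}\big)$, and its \emph{profit} is the first coordinate. Let $v(\nu)$ be the supremum, over offers, of the lowest profit of a response.

\begin{lemma}\label{lem:rec}
Fix $\delta$.
\begin{enumerate}
\item[(i)] $E$ has nonempty values and a compact graph, and $E(\nu)$ is convex for $\nu\neq0$.
\item[(ii)] For $\nu\ne0$, $E(\nu)$ is the closed convex hull of the values of responses with profit at least $v(\nu)$. The lowest equilibrium profit is $v(\nu)$. The highest is at least the profit of any response.
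\item[(iii)] Let $\mathcal N$ be a family of nonzero markets, each with a number $\hat v(\nu)\ge0$ and a set $F(\nu)\subseteq[\hat v(\nu),S(\tu)|\nu|]\times\mathcal W$. For $\rho\in\mathcal N$, allow continuations in the closed convex hull of $F(\rho)\cup E(\rho)$. Suppose that at each $\nu\in\mathcal N$, every element of $F(\nu)$ is then the value of a response, and every offer has a response with profit at most $\hat v(\nu)$. Then $F(\nu)\subseteq E(\nu)$ and $v(\nu)\le\hat v(\nu)$ on $\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a correspondence $G$, define responses and $v_G$ with $G$ in place of $E$. For $\nu\ne0$, let $\mathcal BG(\nu)$ be the closed convex hull of the values with profit at least $v_G(\nu)$. Define $\mathcal BG(0)$ from these sets in the way $E(0)$ was defined. The operator $\mathcal B$ is monotone. Put $E^0(\nu)=[0,S(\tu)|\nu|]\times\mathcal W$.

Suppose that $G\subseteq E^0$ has the properties in (i), and that scaling $\nu$ merely scales profits. Then every offer has a response. To see this, apply the Kakutani--Fan--Glicksberg theorem to the product of $G$ with the correspondence that maximizes $\int(\delta W'-\ell)\dd\rho$ over $\epsilon\nu\le\rho\le\nu$, and let $\epsilon\to0$.

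By \eqref{eq:resp}, the set of triples consisting of a market, an offer and a response is compact. Hence $v_G$ is lower semicontinuous. Moreover, a limit of worst responses to nearly optimal offers has profit exactly $v_G(\nu)$. Thus $\mathcal BG$ inherits the properties of $G$. It lies in $E^0$, by \eqref{eq:surplus} and because the seller can name a prohibitive price.

The iterates $E^k=\mathcal B^kE^0$ therefore decrease to a correspondence $E^\infty$ satisfying (i). By compactness $v_{E^k}\uparrow v_{E^\infty}$ and $\mathcal BE^\infty=E^\infty$. By induction, each $E^k$ contains all equilibrium pairs and every $F$ as in (iii).

It remains to support a pair in $E^\infty(\nu)$. Use the public signal to draw an offer and a response, with profit at least $v_{E^\infty}(\nu)$, so that the values average to this pair. Answer every other offer by a worst response. Types with a strict preference follow it, and indifferent types reject with probability $\mathrm d\rho/\mathrm d\nu$. Repeat at the continuation pair; if $\rho=0$, use a belief under which $W'$ arises. Compactness of the graphs gives Borel selections, and the densities have jointly Borel versions. Payoffs are bounded, so the promised values are delivered and the one-shot deviation principle applies. Hence $E=E^\infty$.
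\end{proof}

\begin{lemma}\label{lem:bounds}
Let $\nu\ne0$, $\theta_\nu=\min\supp\nu$, and $(V,W)\in E(\nu)$. Then $W(\theta_\nu)=0$ and $V\ge S_0|\nu|$. If $\nu$ is absolutely continuous, then $V\le\Pi(W,\nu)$.
\end{lemma}

\begin{proof}
The first part is the standard argument, as in Lemma~1 of \citet{Li}. Let $d$ be the supremum of $W(\theta_\nu)$ over all nonzero markets and equilibria. An offer with $\ell(\theta_\nu)>\delta d$ clears the market in every response, since the lowest rejecting type would expect at most $\delta d$.

If $d>0$, some response with profit at least $v(\nu)$ has $\max\{\ell,\delta W'\}(\theta_\nu)>\delta d$. If $\rho\neq0$ then $W'(\theta_\nu)\le W'(\theta_\rho)\le d$, and if $\rho=0$ then $\ell(\theta_\nu)\ge\delta W'(\theta_\nu)$. So $\ell(\theta_\nu)>\delta d$. A slightly higher price also clears the market in every response, contradicting the definition of $v(\nu)$. Hence $d=0$. Each offer $P+\epsilon$ then clears the market, so $V\ge S_0|\nu|$.

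For the last claim, normalize $|\nu|=1$. Let $\tau$ be the date of trade and $Y=\delta^\tau x$ the discounted quality, with $Y=0$ if there is no trade. Buyer optimality gives $\mathbb E[Y\mid\theta]=W'(\theta)$ almost everywhere, where the prime here denotes the derivative. Strong convexity of $c$ and $c(0)=0$ yield
\begin{equation}\label{eq:waste}
\begin{aligned}
\Pi(W,\nu)-V&=\mathbb E\big[\delta^\tau c(x)-c(W'(\theta))\big]\\
&\ge\tfrac12(\min c'')\,\mathbb E\big[(1-\delta^\tau)Y^2+(Y-W'(\theta))^2\big].
\end{aligned}
\end{equation}
The right side is nonnegative.
\end{proof}

Lemmas~\ref{lem:rec} and~\ref{lem:bounds} prove Proposition~\ref{prop:bounds}. They also show that an offer with $\ell(\tl)\ge0$ always has a response with profit at most $S_0|\nu|$: everyone accepts, and rejection is attributed to type $\tu$, so that the buyer's continuation payoff is zero.

\subsection{Proofs of the Results in Section~\ref{sec:main}}

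Fix $\tl<\theta_1<\theta_2<t<\tu$. Lemmas~\ref{lem:two}--\ref{lem:punish} hold for all sufficiently small $\Delta=1-\delta$. Constants may depend on the primitives and on fixed parameters, but not on $\delta$, the market or the offer.

The \emph{block} $B(u,z)$ is the measure with density $m$ on $[u,u+z/m]$. It has mass $z$ and is bounded by $\mu$. We use four blocks:
\[
L=B(\tl,\lambda),\quad M=B(\theta_1,\Delta),\quad N=B(\theta_2,\Delta^{0.9}),\quad R=B(t,\Delta^{0.85}),
\]
where $\lambda=\Delta^{2/3}$. Writing $\ll$ when a ratio tends to zero, the exponents are chosen so that
\[
\lambda^2\ll\Delta\ll|N|\ll|R|\ll\lambda
\qquad\text{and}\qquad |R|^2\ll\Delta\lambda.
\]

Let $\ell_s$ be the offer with quality $x^e(s)$ and $\ell_s(s)=\delta P(s)$. If pooling is expected next period, exactly the types above $s$ accept it. Its margin is $r_\delta(s)=S(s)-\delta P(s)$. Put $r(s)=S(s)-P(s)$. Both functions increase strictly from $S_0$, with slopes at most $\xu$. Let $g=r(\theta_1)-S_0>0$. The best profit from screening once and then pooling is
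\[
T(\nu)=\max_{s\in\Theta}\ \big\{r_\delta(s)\,\nu([s,\tu])+\delta S_0\,\nu([\tl,s))\big\}.
\]
We call the maximizers \emph{optimal cutoffs}. The cutoff $\tl$ means immediate pooling.

\subsubsection*{Small markets}

\begin{lemma}\label{lem:two}
There is $\kappa>0$ with the following property. Let $\nu=aL+\rho$, where $0<a\le1$, the measure $\rho\le\mu$ is carried by $[u,\tu]$ for some $u\ge\theta_1$, and
\begin{equation}\label{eq:small}
|\rho|+\Delta^{-1}\int(\theta-u)\dd\rho\le\kappa a\lambda.
\end{equation}
Then every optimal cutoff $s$ is $\tl$ or lies in $\supp\rho$, and $(T(\nu),\max\{\ell_s,\delta P\})\in E(\nu)$. Pooling is also an equilibrium on every nonzero initial segment of $aL$.
\end{lemma}

\begin{proof}
Relative to pooling, a cutoff $\tl+h\in\supp L$ with $h>0$ gains at most
\[
O(h^2+\Delta h)\,a\lambda-\Delta S_0\,amh<0,
\]
since $\lambda^2\ll\Delta$. A cutoff above $\supp L$ and outside $\supp\rho$ can be raised profitably, unless nobody accepts, in which case pooling is better. This locates the optimal cutoffs. It also shows that pooling is optimal on initial segments of $aL$.

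Apply Lemma~\ref{lem:rec}(iii) to these segments and the markets $aL+\rho'$ with $\rho'\le\rho$. Take $\hat v=T$, and let $F$ consist of the pairs in the statement. Each $\rho'$ satisfies \eqref{eq:small}, so it suffices to check the conditions at $\nu$. Initial segments are treated like the case $\rho=0$.

First we show that pooling is optimal after an optimal cutoff $s>\tl$. Otherwise some $s'\in[u,s)$ satisfies $(r_\delta(s')-S_0)\rho([s',s))>\Delta S_0a\lambda$. Using $s'$ instead of $s$ at $\nu$ would then gain more than
\[
\Delta S_0a\lambda-\xu\int(\theta-u)\dd\rho,
\]
which is nonnegative if $\kappa\xu\le S_0$. This contradicts the optimality of $s$. So each pair in $F$ is the value of a response.

Now consider any offer with $\ell(\tl)<0$. Provisionally let all of $aL$ reject. The objective defining $T$ is jointly continuous in the cutoff and in $\rho'\le\rho$. The Kakutani--Fan--Glicksberg theorem therefore gives a rejecting part $\rho'\le\rho$ and a mixture $W'$ of the buyer payoffs in $F(aL+\rho')$ such that the types in $\rho$ behave optimally. There are two cases.

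Suppose $\tl$ is the only optimal cutoff at $aL+\rho'$, so $W'=P$. Let all types, including those in $aL$, respond optimally to this continuation. Since $\ell-\delta P$ is affine and negative at $\tl$, an upper interval accepts. The remaining market is $aL+\rho'$ or an initial segment of $aL$, and pooling is optimal there. By \eqref{eq:surplus}, profit is at most $T(\nu)$.

Otherwise some optimal cutoff lies in $\supp\rho'$. On $[\tl,\min\supp\rho']$ the function $W'$ is a multiple of $P$, and $\ell\le\delta W'$ at both endpoints. So $aL$ is indeed willing to reject. Evaluate $T(aL+\rho')$ at that cutoff. Then $aL$ trades two periods from now, and each higher type $\theta$ contributes at most $S(\theta)-\delta^2P(\theta)$. By \eqref{eq:small}, profit is at most
\[
\delta^2S_0a\lambda+\int(S-\delta^2P)\dd\rho
\le\delta^2S_0a\lambda+r_\delta(u)|\rho|+(\xu+P(\tu))\kappa\Delta a\lambda.
\]
For small $\kappa$ this is below $\delta S_0a\lambda+r_\delta(u)|\rho|\le T(\nu)$.
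\end{proof}

Fix $\kappa'>0$ with $\kappa'(1+\tu-\tl)\le\kappa$ and $\kappa'S(\tu)\le S_0$. Call $L+\rho$ a \emph{pooling market} if $\rho\le\mu$ is carried by $[\theta_1,\tu]$ and $|\rho|\le\kappa'\Delta\lambda$. Such a market satisfies \eqref{eq:small} and has $\tl$ as an optimal cutoff, so pooling is an equilibrium. It can also have slower equilibria.

\begin{lemma}\label{lem:delay}
For each integer $k\ge1$ there is $\epsilon_k>0$ with the following property. Fix $c_1>0$. Let $L+\rho$ be a pooling market, let $u\ge\theta_1$, and suppose that $H=\rho|_{[u,\tu]}$ satisfies
\[
|H|\ge c_1\Delta\lambda,\qquad\int(\theta-u)\dd H\le\epsilon_k|H|.
\]
Then $L+\rho$ has an equilibrium with buyer payoff $\delta^k\max\{\ell_s,\delta P\}$, where $s$ maximizes $(r_\delta(s)-\delta S_0)H([s,\tu])$ over $[u,\tu]$.
\end{lemma}

\begin{proof}
Let $G$ be this maximum, so $g|H|\le G\le\Delta S_0\lambda$. For $i=1,\ldots,k$, define $a_i$ by $\Delta S_0a_i\lambda=4^{-i}G$ and put $\nu_i=a_iL+H$. Put $\nu_0=L+\rho$. If $\epsilon_k<\kappa4^{-k}g/S_0$, each $\nu_i$ with $i\ge1$ satisfies \eqref{eq:small} and has optimal cutoff $s$. Lemma~\ref{lem:two} gives, for $i=0,\ldots,k$,
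\[
v(\nu_i)\le T(\nu_i)\le S_0|\nu_i|+(1-4^{-i})G.
\]

At $\nu_i$ with $i<k$, let the seller offer $\delta^{k+1-i}P$ and let $\nu_{i+1}$ reject. At $\nu_k$, play the equilibrium of Lemma~\ref{lem:two} with cutoff $s$. At each of the first $k$ offers, types below $s$ are indifferent and types above $s$ prefer to wait. These offers have margin $S_0-O(\Delta^2)$, because $x_0$ is an interior optimum.

Starting from $\nu_i$, delay in serving the types in $L$ costs at most
\[
\Delta S_0\lambda\,(a_{i+1}+\cdots+a_k+a_k)\le\tfrac12 4^{-i}G.
\]
Profit is therefore at least $S_0|\nu_i|+(1-\tfrac124^{-i})G-O(\Delta^2\lambda)$. This exceeds $v(\nu_i)$, since $G\ge gc_1\Delta\lambda$. Apply Lemma~\ref{lem:rec}(ii) backward from $i=k-1$.
\end{proof}

\subsubsection*{The punishment}

Put $K=10P(\theta_1)+\xu/m$. Call an offer \emph{generous} if $\ell(\tl)\ge0$ or $\ell(\theta_1)\ge P(\theta_1)-K\Delta$. Any other offer satisfies $\ell\le\delta^{10}P$ on $\supp(L+M)$. Every continuation used in Lemmas~\ref{lem:base} and~\ref{lem:punish} gives the buyer at least $\delta^9P$, so $L+M$ is willing to reject such an offer there. Write $r_1=r(\theta_1)$.

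\begin{lemma}\label{lem:gen}
Let $\sigma\le\mu$ be carried by $[\theta_2,\tu]$, with $|\sigma|\ge\Delta$. At $L+M+\sigma$, every generous offer has a response with profit at most $S_0\lambda+r_1|\sigma|+O(\Delta)$.
\end{lemma}

\begin{proof}
We may assume $\ell(\tl)<0$. By \eqref{eq:surplus}, $\pi(\ell)\le r_1+K\Delta$. It is enough to find a response in which $L$ rejects and all but $O(\Delta\lambda)$ of $M+\sigma$ accepts, because continuation profit is then at most $S_0\lambda+O(\lambda^2+\Delta\lambda)$.

Let $M'=B(\theta_1,\kappa'\Delta\lambda/2)$, and let $u$ be its right endpoint. If $\ell(u)\ge\delta P(u)$, let all types respond optimally to pooling next period. An initial segment of $L+M'$ remains, and pooling is an equilibrium there. Should part of $L$ accept, the margin is at most $S_0+O(\lambda^2+\Delta\lambda)$, so the bound still holds.

Suppose instead that $\ell(u)<\delta P(u)$. For an integer $k$ depending only on $K/P(\theta_1)$, we have $\ell(u)\ge\delta^kP(u)$.

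We first find a concentrated group at the top of $\sigma$. Choose $\gamma\in(0,1)$ with $\gamma(\tu-\tl)\le\epsilon_k/2$ and $\gamma S(\tu)<g$. Choose $w_j\ge\theta_2$ with $\sigma([w_j,\tu])=\gamma^j|M'|$. The $w_j$ increase, so $w_{j+1}-w_j\le\epsilon_k/2$ for some $j$ between $1$ and $\lceil2(\tu-\tl)/\epsilon_k\rceil$. Put $w=w_j$ and $H=\sigma|_{[w,\tu]}$. Then $\int(\theta-w)\dd H\le\epsilon_k|H|$, and $|H|$ is at least a fixed multiple of $\Delta\lambda$.

Both $L+M'$ and $L+M'+H$ are pooling markets. Apply Lemma~\ref{lem:delay} to each, retaining all types from $\theta_1$ up. The maximizer is $\theta_1$: the objective decreases across $\supp M'$, and beyond it the objective is at most $S(\tu)|H|<g|M'|$. So both markets have equilibria with buyer payoffs
\[
P\qquad\text{and}\qquad A=\delta^k\max\{\ell_{\theta_1},\delta P\}.
\]
Applying the lemma to $L+M'+H$ while retaining only $H$ gives a third payoff $A'$, equal to $\delta^{k+1}P$ on $[\tl,w]$. Both $A(u)$ and $A'(u)$ are at most $\delta^kP(u)$.

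Choose a mixture $W_1$ of $P$ and $A$ with $\delta W_1(u)=\ell(u)$. The function $\delta W_1-\ell$ is convex, and affine on $[\theta_1,\tu]$. If it is nonpositive at $w$, it is nonnegative below $u$ and nonpositive above $u$. Then $L+M'$ rejects, with continuation $W_1$, and we are done.

If it is positive at $w$, choose a mixture $W_2$ of $P$ and $A'$ with $\delta W_2(u)=\ell(u)$. On $[\tl,w]$ the function $\delta W_2-\ell$ is affine, positive at $\tl$ and zero at $u$. Hence it is negative at $w$. Some mixture $W'$ of $W_1$ and $W_2$ therefore satisfies $\delta W'=\ell$ at both $u$ and $w$. By convexity, types between these points are willing to accept and all others are willing to reject. The remaining market is $L+M'+H$, where $W'$ is an equilibrium payoff.
\end{proof}

Let $Q(\theta)=P(\theta_1)+x^e(\theta_1)(\theta-\theta_1)$ and $r_2=S(\theta_2)-Q(\theta_2)$, so $r_2>r_1$. Let $n_q$ be the offer with quality $x^e(\theta_2)$ and margin $q$.

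Lemma~\ref{lem:two} applies to $L+M$ and to $\frac14L+M$. In both markets the optimal cutoff is $\theta_1$, since $|M|\gg\Delta\lambda$ and the objective decreases across $\supp M$. Let $(V_0,W_0)$ be the resulting equilibrium at $L+M$. Then $V_0=S_0\lambda+O(\Delta)$ and $W_0\to\max\{P,Q\}$. Put
\[
\beta=L+M+N.
\]

\begin{lemma}\label{lem:base}
For each fixed $q\in(r_1,r_2)$, the pair $(V^q,W^q)=\big(q|N|+\delta V_0,\ \max\{n_q,\delta W_0\}\big)$ belongs to $E(\beta)$.
\end{lemma}

\begin{proof}
The offer $n_q$ is not generous, and it exceeds $W_0$ on $\supp N$ by an amount bounded away from zero. So $(V^q,W^q)$ is the value of a response. We need $v(\beta)\le V^q$.

At $L+M$, let three quarters of $L$ accept the offer $\delta^2P$, and continue with the equilibrium of Lemma~\ref{lem:two}. The value is $(V_1,\delta W_0)$, where
\[
V_1=V_0+\tfrac12\Delta S_0\lambda+O(\Delta^2)>V_0.
\]
It is therefore an equilibrium pair.

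Fix $q'\in(r_1,q)$. At $\beta$, let $N$ accept $n_{q'}$ and continue with this better equilibrium. The profit is $\hat v=q'|N|+\delta V_1$. Apply Lemma~\ref{lem:rec}(iii), with $F(\beta)$ consisting of this one value, and answer offers as follows.
\begin{itemize}
\item A generous offer is answered by Lemma~\ref{lem:gen}. It earns less than $\hat v$, since $|N|\gg\Delta$.
\item Any other offer with $\ell\le\delta n_{q'}$ on $\supp N$ is rejected by everyone, and play restarts. It earns $\delta\hat v$.
\item Every remaining offer exceeds $\delta n_{q'}$ somewhere on $\supp N$. By \eqref{eq:surplus}, its margin is at most $q'+O(\Delta+|N|^2)=q'+O(\Delta)$. It also exceeds $W_0$ throughout $\supp N$. Let $N$ accept, and continue with $(V_0,W_0)$. Relative to $\hat v$, the seller gains $O(\Delta|N|)$ and loses $\delta(V_1-V_0)$. The loss is larger, since $|N|\ll\lambda$.
\end{itemize}
Hence $v(\beta)\le\hat v\le V^q$.
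\end{proof}

From now on the parameters are chosen as functions of $t$. Put $\bar r=(S_0+r(t))/2$, and let $z$ be the offer with quality $x^e(t)$ and margin $\bar r$. Then $z(t)>P(t)$. Choose $\theta_1<\theta_2$ so close to $\tl$ that
\[
r_2<\bar r\qquad\text{and}\qquad n_{r_1}(t)<z(t).
\]
Fix $q^-<q^+$ in $(r_1,r_2)$, and write $(V^\pm,W^\pm)$ for the corresponding equilibria of Lemma~\ref{lem:base}. Then $V^+-V^-\gg\Delta$. Both $W^+$ and $W^-$ are affine on $[\theta_2,\tu]$, and on $[t,\tu]$ they lie below $z$ by a fixed amount.

\begin{lemma}\label{lem:punish}
Let $\rho$ be carried by $[t,\tu]$, with $R\le\rho\le\mu$. With $C=S(\tu)$,
\[
v(\beta+\rho)\ \le\ V^-+(\bar r+C\Delta)|\rho|\ \le\ (\bar r+C\Delta)|\beta+\rho|.
\]
\end{lemma}

\begin{proof}
The second inequality holds because $V^-\le\bar r|\beta|$. For the first, apply Lemma~\ref{lem:rec}(iii) to all the markets in the statement, with $\hat v(\beta+\rho)=V^-+(\bar r+C\Delta)|\rho|$.

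Call an offer \emph{moderate} if it is not generous and $\ell(\theta_2)\le Q(\theta_2)+(r_2-q^+)/2$. Every offer with margin at least $\bar r$ is moderate, by \eqref{eq:surplus}. Since $W^\pm(\theta_2)\ge Q(\theta_2)+r_2-q^+$, all of $\beta$ is willing to reject a moderate offer if a mixture of $W^+$ and $W^-$ begins within two periods. To each moderate offer $\ell$ attach the following path.
\begin{enumerate}
\item[(a)] If $\ell\ge\delta z$ somewhere on $\supp R$, all of $\rho$ accepts, and a mixture of $(V^\pm,W^\pm)$ follows. Acceptance is optimal, because $\ell-\delta W^\pm$ is affine on $[\theta_2,\tu]$, negative at $\theta_2$ and positive at $t$.
\item[(b)] Otherwise, the types in $\rho$ with $\ell\ge\delta z$ accept. The rejecting part $\rho'$ still contains $R$. The seller next offers $z$, and (a) applies.
\end{enumerate}
Let $F(\beta+\rho)$ consist of the values of those paths that start with an offer of margin $\bar r$ and earn at least $\hat v(\beta+\rho)$. In case (b), the continuation profit of such a path is at least $\hat v(\beta+\rho)-\bar r|\rho-\rho'|\ge\hat v(\beta+\rho')$. So the continuation belongs to $F(\beta+\rho')$.

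Take any offer of margin $\bar r$. Ending its path with $V^-$ earns at most $\bar r|\rho|+V^-\le\hat v$. Ending it with $V^+$ earns at least $\delta\bar r|\rho|+\delta^2V^+>\hat v$. Hence some mixture earns exactly $\hat v$.

We now answer every offer $\ell$.
\begin{itemize}
\item If $\pi(\ell)>\bar r+C\Delta$, let $\ell'$ have the same quality and margin $\bar r$. Then $\delta\ell'\ge\ell$. Everyone rejects, and the path that starts with $\ell'$ and earns $\hat v$ follows.
\item If $\ell$ is moderate and $\pi(\ell)\le\bar r+C\Delta$, use its path. Choose the continuation profit to be $V^-$ in case (a) and $\hat v(\beta+\rho')$ in case (b). Total profit is at most $\hat v(\beta+\rho)$.
\item If $\ell$ is generous, Lemma~\ref{lem:gen} gives profit at most $S_0\lambda+r_1(|N|+|\rho|)+O(\Delta)\le\hat v$.
\item If $\ell$ is neither generous nor moderate, then $\ell-\delta W_0$ is affine on $[\theta_1,\tu]$, negative at $\theta_1$ and positive at $\theta_2$. Let $N+\rho$ accept, and continue with $(V_0,W_0)$. Profit is at most $r_2(|N|+|\rho|)+\delta V_0$. This is below $\hat v$, because $r_2<\bar r$ and $|N|\ll|R|$.\qedhere
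\end{itemize}
\end{proof}

\subsubsection*{Implementation}

For $a\le b$, let $\mu_{ab}$ be $\mu$ with the interval $(a,b)$ removed. The prior is the case $a=b=\tu$.

Suppose that $\nu$ agrees with $\mu$ on $[\tl,t]$. Take $(V,W)\in E(\beta+\nu|_{[t,\tu]})$ such that $W(\theta)=w(\theta-\tl)$ on $[\tl,t]$, where $\delta w\ge\xl$. Given this continuation, the offer $\delta w(\theta-\tl)$ leaves types below $t$ indifferent, and all others are willing to wait. So it has a response at $\nu$ in which exactly $\beta+\nu|_{[t,\tu]}$ rejects.

We call such a response an \emph{opening}. Its value is $(\delta V+O(t-\tl),\ \delta W)$, where the constant depends only on the primitives. For fixed $t$, mixing the continuations of two openings gives another opening, whose profit is continuous in the mixing weight.

\begin{lemma}\label{lem:impl}
Let $\nu_\delta=\mu_{a_\delta b_\delta}$, where $(a_\delta,b_\delta)\to(a,b)$ and $a>\tl$. Put $\nu=\mu_{ab}$. Let $U\in\mathcal U$ satisfy $\Pi(U,\nu)>S_0|\nu|$, and fix $\epsilon>0$ and $y<\min\{U'(\tl),x_0\}$. For every $t$ close enough to $\tl$, and then every $\delta$ close enough to one, there is an opening at $\nu_\delta$ with the following properties. Its profit is within $\epsilon$ of $\Pi(U,\nu)$. Its buyer payoff is within $\epsilon$ of $U$ on $\supp\nu$ and is at least $y(\theta-\tl)$ on $\Theta$.
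\end{lemma}

\begin{proof}
We build the path backward, placing each new offer before those already constructed. By Lemmas~\ref{lem:rec}(ii) and~\ref{lem:punish}, a response at a market $\beta+\rho$ is an equilibrium if its profit per unit mass exceeds $\bar r$ by a fixed amount.

\medskip\noindent\textbf{Step 1. A piecewise linear target.}
After mixing $U$ with a small weight on $\xu(\theta-\tl)$, we may assume $U'(\tl)>\xl$. Choose $y_0$ with
\[
\max\{y,\xl\}<y_0<\min\{U'(\tl),x_0\}.
\]
Interpolate $U$ linearly at $\tl$ and at points $t_2<\cdots<t_n$ of $(\tl,\tu)\setminus[a,b]$ that form a fine grid of $\supp\nu$. Use slope $\xu$ beyond $t_n$. Finally, put $t_1=t<t_2$ and lower the slope on $[\tl,t]$ to $y_0$, leaving the other slopes unchanged.

These changes have an arbitrarily small effect on $\Pi(U,\nu)$ and on $U|_{\supp\nu}$, so we call the result $U$ again. Let $y_j$ be its slope to the right of $t_j$, and put $\alpha_0=y_0/x_0<1$. For $t$ close to $\tl$, we have $y_1\ge\alpha_0x^e(t)$.

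For $\alpha\in[\alpha_0,1]$, let $j(\alpha)$ be the smallest $j\ge1$ with $y_j\ge\alpha x^e(t_j)$. It exists because $y_n=\xu$. It is nondecreasing in $\alpha$, and $j(\alpha_0)=1$. For $j=j(\alpha)$,
\begin{equation}\label{eq:support}
y_{j-1}/\alpha<x^e(t_j)\le y_j/\alpha,
\qquad S(t_j)-U(t_j)/\alpha\ge r(t).
\end{equation}
The last inequality holds because $U(t)/\alpha\le P(t)$ and $U'/\alpha\le x^e=S'$ on $(t,t_j)$.

\medskip\noindent\textbf{Step 2. The residue.}
We claim that for each $\alpha\in[\alpha_0,1]$ there is an equilibrium $(V,W)$ at a market $\beta+\rho$ such that:
\begin{enumerate}
\item[(a)] $\rho$ is a sum of boundedly many nonoverlapping blocks, including $R$. It has mass $O(\lambda)$, and each block lies within $o(1)$ of one of $t_1,\ldots,t_{j(\alpha)}$.
\item[(b)] $W$ is a maximum of boundedly many affine functions with slopes in $[y_0/\alpha-o(1),\,x^e(t_{j(\alpha)})]$, and it is affine on $[\tl,t]$.
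\item[(c)] $W\le U/\alpha+o(1)$ on $\Theta$, and $W\ge U/\alpha-o(1)$ on $\supp(\beta+\rho)$.
\end{enumerate}

For $\alpha_0$, take $\rho=R$. Lemma~\ref{lem:two} applies to $L+R$ because $|R|^2\ll\Delta\lambda$, and the optimal cutoff is $t$. Precede that equilibrium by the offer $\delta^2P$, accepted by $M+N$. Profit is at least $\delta^2S_0\lambda+\delta r(t)|R|$. This exceeds the first bound in Lemma~\ref{lem:punish}, since $r(t)>\bar r$ and $\Delta\ll|N|\ll|R|$. The buyer payoff $\delta\max\{\ell_t,\delta P\}$ satisfies (b) and (c).

Fix $D>0$, $h>1$ and $r'$ such that
\[
\bar r<r'<\frac{D}{1+D}\cdot\frac{r(t)}{h}.
\]
We pass from $\alpha$ to any $\alpha'\in(\alpha,\min\{h\alpha,1\}]$. Let $j=j(\alpha)$, and let $u$ be the larger of $t_j$ and $\max\supp\rho$. Add the block $B(u,D|\beta+\rho|)$ to the market. It will accept a new first offer $\ell$ of quality $x^e(t_j)$. Set
\[
\ell(u)=
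\begin{cases}
\delta W(u)&\text{if $\rho$ already has a block near $t_j$},\\
\max\{\delta W(u),\,U(t_j)/\alpha\}&\text{otherwise}.
\end{cases}
\]
In both cases (c) gives $\ell(t_j)=U(t_j)/\alpha+o(1)$.

The new block is willing to accept, because $\ell$ is steeper than $\delta W$. In the first case the old types reject for the same reason. In the second case $j\ge2$, and the old types lie below $t_{j-1}+o(1)$. There \eqref{eq:support} puts $\ell$ below $U/\alpha$ by a fixed amount, so they reject by (c).

The new buyer payoff is $\max\{\ell,\delta W\}$. It satisfies (c) by \eqref{eq:support}. It remains affine on $[\tl,t]$, since both endpoints belong to the rejecting market. The margin of $\ell$ is at least $r(t)-o(1)$, so profit per unit mass is at least $r(t)D/(1+D)-o(1)$.

Now precede $\ell$ by $k$ prohibitive offers, where $\delta^k\to\alpha/\alpha'$. Throughout these periods, profit per unit mass exceeds $r'$. So we again have an equilibrium, and it satisfies (a)--(c) for $\alpha'$. A number of repetitions independent of $\delta$ reaches $\alpha=1$, with profit per unit mass above $r'$.

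\medskip\noindent\textbf{Step 3. The menu.}
Fix a small $\eta>0$. Place in front of this path the $n$ affine pieces of $U$ to the right of $t$, each lowered by $\eta$. By (c), the residue is willing to reject them all, and profit falls only by the factor $\delta^n$. The resulting equilibrium payoff $W$ is within $\eta+o(1)$ of $U$ on all of $\Theta$. It is affine on $[\tl,t]$ and has boundedly many affine pieces, with slopes in $[y_0-o(1),\xu]$.

It remains to add the buyers $\sigma=\nu_\delta|_{[t,\tu]}-\rho$. Partition them according to the affine pieces of $W$, and regard each piece as an offer. The average margin is $\Pi(W,\sigma)/|\sigma|$. For small $t-\tl$, $\eta$ and $\Delta$, this is close to $\Pi(U,\nu)/|\nu|>S_0$. It therefore exceeds $r(t)$, which tends to $S_0$ as $t\downarrow\tl$, and hence exceeds $r'$.

Add the groups in decreasing order of margin. For the $i$th group, place in front the offer equal to $\delta^i$ times its piece. The continuation payoff is $\delta^{i-1}W$, so this group is indifferent and everyone else is willing to wait. Because of the ordering, the groups added so far always have average margin above $r'$. Profit per unit mass is thus at least $r'-O(\Delta)$ at every stage, and every stage is an equilibrium.

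We end with an equilibrium at $\beta+\nu_\delta|_{[t,\tu]}$ whose profit is $\Pi(W,\sigma)+o(1)$. Its buyer payoff is $W+o(1)$, vanishes at $\tl$, and has constant slope $y_0+o(1)$ on $[\tl,t]$. The associated opening has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Apply Lemma~\ref{lem:impl} to the prior and a maximizer of $\Pi$. By Lemma~\ref{lem:rec}(ii), the highest equilibrium profit is at least the profit of the opening.
\end{proof}

\subsubsection*{Low profits at the prior}

For the rest of this subsection, $\xl=0$.

\begin{lemma}\label{lem:best}
Fix $\epsilon>0$. For all $\delta$ close to one, every offer with $\ell(\tl)<0$ has a response at $\mu$ whose rejecting market is some $\mu_{ab}$ and whose continuation profit is at least $\Pi^*(\mu_{ab})-\epsilon$.
\end{lemma}

\begin{proof}
We first show that, for $\delta$ close to one, the set
\[
E^*(a,b)=\{(V,W)\in E(\mu_{ab}):V\ge\Pi^*(\mu_{ab})-\epsilon\}
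\]
is nonempty for all $a\le b$. Since $\Pi^*(\mu_{ab})$ is continuous in $(a,b)$, it suffices to consider sequences $\delta\to1$ with $(a_\delta,b_\delta)\to(a,b)$.

If $a>\tl$, then $\Pi^*(\mu_{ab})>S_0|\mu_{ab}|$, and Lemmas~\ref{lem:impl} and~\ref{lem:rec}(ii) apply. If $(a,b)=(\tl,\tu)$, the required profit is eventually negative. Otherwise $a=\tl$ and $b<\tu$. Fix $b'$ slightly above $b$. Let the types below $b'$ accept quality zero at price zero, and continue with the best equilibrium at $\mu|_{[b',\tu]}$. This is a response, because the continuation gives those types zero by Lemma~\ref{lem:bounds}. Theorem~\ref{thm:min}, applied to the type space $[b',\tu]$, shows that its profit is at least $\Pi^*(\mu|_{[b',\tu]})-o(1)$. For $b'$ close to $b$, Lemma~\ref{lem:rec}(ii) gives the claim.

Now fix $\ell$. To each $W\in\mathcal W$ assign the pairs $a\le b$ such that $[a,b]$ contains a minimizer of $\delta W-\ell$, and this function is nonpositive on $(a,b)$ and nonnegative outside $[a,b]$. Since $\delta W-\ell$ is convex, this correspondence has nonempty convex values and a closed graph. So does $E^*$, once we enlarge $E^*(\tl,\tu)$ to $\{0\}\times\mathcal W$. The product of the two correspondences has a fixed point. There $(a,b)\ne(\tl,\tu)$, because $\delta W(\tl)>\ell(\tl)$. The fixed point is the required response.
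\end{proof}

The next lemma collects three static facts. Put $\Gamma=S-S_0$. For an offer with $\ell(\tl)\le0$, let
\[
\Phi(\ell)=\max\{\Pi(U):U\in\mathcal U,\ U\ge\ell\}.
\]

\begin{lemma}\label{lem:static}
\begin{enumerate}
\item[(i)] There is $\eta_0>0$ such that $\Phi(\ell)\ge S_0+\eta_0$ whenever $\ell\le\Gamma$ on $\Theta$.
\item[(ii)] If $U\in\mathcal U$ has an interior kink, some $\tilde U\in\mathcal U$ satisfies $\tilde U\ge U$ and $\Pi(\tilde U)>\Pi(U)$.
\item[(iii)] Let $\rho=\mu_{ab}\ne0$, and let $W\in\mathcal W$ satisfy $\Pi(W,\rho)\ge\Pi^*(\rho)$. Then $W$ agrees on $\supp\rho$ with some $\hat W\in\mathcal U$ such that $\hat W\le\min\{W,\Gamma\}$. Moreover, $W(\min\supp\rho)=0$, and if $\tl\in\supp\rho$ then the slope of $W$ at $\tl$ is below $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The tangents to $\Gamma$ are the efficient-quality offers with margin $S_0$. On $\Theta$, an offer $\ell\le\Gamma$ lies below one of them: the parallel tangent if there is one, and otherwise the tangent at an endpoint. The menu consisting of this tangent and $P$ earns $S_0$. By strict convexity of $\Gamma$ and compactness, there is $\zeta>0$, independent of $\ell$, such that $\Gamma$ exceeds this menu's payoff by at least $2\zeta$ at some type. Add the tangent at that type, lowered by $\zeta$. It has margin $S_0+\zeta$, and it is chosen by an interval of types whose length is bounded below.

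(ii) Let the slope jump from $x_-$ to $x_+$ at $\theta^*$. Replace $U$ by its chord on $[\theta^*-h,\theta^*+h]$. Expected cost falls by
\[
f(\theta^*)\,h\,\big[c(x_-)+c(x_+)-2c\big(\tfrac{x_-+x_+}{2}\big)\big]+o(h),
\]
and the bracket is positive. The term $\int(\theta U'-U)f\dd\theta$ changes by $o(h)$, because $\theta f(\theta)$ is continuous and the change in $U'$ integrates to zero.

(iii) Let $\hat W$ vanish at $\tl$, with slope equal to the smaller of $x^e$ and the slope of $W$. Then $\hat W\in\mathcal U$ and $\hat W\le\min\{W,\Gamma\}$. For each type it yields weakly more surplus and weakly less rent than $W$. Optimality forces $\hat W=W$ on $\supp\rho$. Comparison with $(W-W(\min\supp\rho))^+$ gives $W(\min\supp\rho)=0$.

If $\tl\in\supp\rho$, the slope of $W$ at $\tl$ is at most $x_0$. Suppose it equals $x_0$. Lower the slope by $d$ on $[\tl,\tl+h]$. This saves $dh|\rho|+o(h)$ in rent and loses $O(d^2h)+o(h)$ in surplus. For small $d$ and then small $h$, profit rises, a contradiction.
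\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Fix $\hat v\in(S_0,S_0+\eta_0)$. Let $F(\mu)$ be the set of values of responses at $\mu$ with profit exactly $\hat v$. Call an offer $\ell$ \emph{deterred} if it has a response with profit at most $\hat v$, or if $\delta W\ge\ell$ for some $(\hat v,W)\in F(\mu)$. In the second case everyone can reject it, leaving the seller $\delta\hat v$. If all offers are deterred, Lemma~\ref{lem:rec}(iii) gives $v(\mu)\le\hat v$. Since $\hat v$ can be arbitrarily close to $S_0$, it suffices to show that all offers are deterred when $\delta$ is close to one.

Suppose instead that $\ell_\delta$ is not deterred along a sequence $\delta\to1$. Then $\ell_\delta(\tl)<0$. Take the responses of Lemma~\ref{lem:best}, with errors tending to zero. Each earns more than $\hat v$. Along a subsequence the offers, the removed intervals and the buyer's continuation payoffs converge to $\ell$, $(a,b)$ and $W$. Put $\rho=\mu_{ab}$. Then $\ell(\tl)\le0$, $W\ge\ell$ on $\supp\rho$, and $W\le\ell$ on $(a,b)$. By Lemma~\ref{lem:bounds},
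\[
\Pi(W,\rho)\ge\Pi^*(\rho),\qquad \pi(\ell)\mu([a,b])+\Pi(W,\rho)\ge\hat v.
\]
If $\rho=0$, then $\ell(\tl)\ge0$, so $\pi(\ell)\le S_0<\hat v$, which is impossible. Hence Lemma~\ref{lem:static}(iii) applies. The function $U=\max\{\hat W,\ell\}$ belongs to $\mathcal U$, equals $W$ on $\supp\rho$, and equals $\ell$ on $(a,b)$. Thus $\Pi(U)\ge\hat v$.

Let $x$ be the quality of $\ell$. We claim that
\begin{equation}\label{eq:flat}
\ell(\tl)=0\quad\Longrightarrow\quad x<x_0.
\end{equation}
If $\tl\in\supp\rho$, this follows because $\ell\le W$ near $\tl$, where $W$ starts from zero with slope below $x_0$. Otherwise $\min\supp\rho=b>\tl$, and $\ell(b)\le W(b)=0$ forces $x=0$.

Next we show that $\Phi(\ell)>\hat v$. If $\ell\le\Gamma$, this is Lemma~\ref{lem:static}(i). Otherwise \eqref{eq:flat} and $P\le\Gamma$ imply $\ell(\tl)<0$. The convex function $\hat W-\ell$ is then positive at $\tl$ and negative somewhere, since $\hat W\le\Gamma$. It crosses zero at an interior point with nonzero slope, so $U$ has a kink there. Lemma~\ref{lem:static}(ii) gives $\Phi(\ell)>\Pi(U)\ge\hat v$.

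Mix a maximizer in the definition of $\Phi(\ell)$ with the function $\xu(\theta-\tl)$, whose profit is below $S_0$. Suitable positive weights on the latter give $U^+,U^-\in\mathcal U$ with
\[
\Pi(U^+)>\hat v>\Pi(U^-)>S_0.
\]
If $\ell(\tl)<0$, both functions exceed $\ell$ on $\Theta$ by a fixed amount. If $\ell(\tl)=0$, both have initial slope above $x$, and by \eqref{eq:flat} we can choose $y>x$ below $x_0$ and below both initial slopes.

Apply Lemma~\ref{lem:impl} to $U^+$ and $U^-$, with a small $\epsilon$ and a common $t$. Mixing the two continuations gives an opening with profit exactly $\hat v$. Let $W_\delta$ be its buyer payoff. If $\ell(\tl)<0$, then $W_\delta$ exceeds $\ell$ by a fixed amount. If $\ell(\tl)=0$, then $W_\delta\ge y(\theta-\tl)$, while $\ell_\delta(\tl)<0$ and the slope of $\ell_\delta$ tends to $x<y$. Either way, $\delta W_\delta\ge\ell_\delta$ for $\delta$ close to one. So $\ell_\delta$ is deterred, a contradiction.
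\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folk}]
The set $SE(\delta)$ is an interval by Lemma~\ref{lem:rec}(i). Part (i) follows from Propositions~\ref{prop:bounds} and~\ref{prop:low} and Theorem~\ref{thm:min}. Necessity in (ii) follows from Proposition~\ref{prop:bounds} and the continuity of $\Pi$.

Let $U\in\mathcal U$ with $\Pi(U)>S_0$. For small $\epsilon$ and $\delta$ close to one, the opening of Lemma~\ref{lem:impl} earns more than $v(\mu)$, by Proposition~\ref{prop:low}. It is therefore an equilibrium. Letting $\epsilon$ tend to zero slowly gives equilibrium pairs converging to $(\Pi(U),U)$.

If $\Pi(U)=S_0$, mix $U$ with a small weight on a maximizer of $\Pi$. By concavity the mixture earns more than $S_0$, and a diagonal argument gives the same conclusion. Finally, along these equilibria the left side of \eqref{eq:waste} tends to zero, which proves the remaining claims in (iii).
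\end{proof}

\subsection{Proofs of the Results in Section~\ref{sec:disc}}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
The first family is the usual Coasian equilibrium \citep{FLT,Hart}. Normalize the low type's mass to one, and let $h$ be the high type's mass. Put $D=P(\tu)$, $\pi_0=S_0$, and $\pi_k=S(\tu)-\delta^kD$ for $k\ge1$. Let $h_0=0$ and $V_0(h)=(1+h)S_0$. Recursively define
\[
V_k(h)=(h-h_{k-1})\pi_k+\delta V_{k-1}(h_{k-1}),
\]
and let $h_k$ solve $V_k(h)=V_{k-1}(h)$. Then
\[
h_k-h_{k-1}=\frac{\Delta V_{k-1}(h_{k-1})}{\pi_k-\pi_{k-1}}>0.
\]
The upper envelope $V=\max_kV_k$ equals $V_k$ on $[h_k,h_{k+1}]$. For $k\ge2$ we have $\pi_k-\pi_{k-1}\le\Delta D$, so
\begin{equation}\label{eq:growth}
1+h_k\ge(1+S_0/D)(1+h_{k-1}).
\end{equation}

Plan $0$ is pooling. Under plan $k\ge1$, the seller offers $x^e(\tu)$ at margin $\pi_k$, the high type's mass falls to $h_{k-1}$, and plan $k-1$ follows. Plan $k$ gives the high type $\delta^kD$. The seller uses it when $h\in[h_k,h_{k+1}]$.

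An offer that gives the low type a nonnegative payoff is accepted by everyone, with rejection attributed to the high type. Any other offer is rejected by the low type. Let $w$ be the payoff it gives the high type.
\begin{itemize}
\item If $w\ge\delta D$, she accepts. If $w\le0$, she rejects.
\item If $\delta^{k+1}D\le w<\delta^kD$ with $k\ge1$, she rejects when $h<h_k$. When $h\ge h_k$, her mass falls to $h_k$. The seller, who is then indifferent between plans $k-1$ and $k$, mixes them so as to make her indifferent.
\end{itemize}
This behavior is optimal for the buyer. Each offer earns at most $\delta V(h)$ or at most some $V_j(h)$, so the seller cannot gain by deviating. For fixed $h$, \eqref{eq:growth} bounds the number of periods uniformly in $\delta$. Profit therefore tends to $\Pi_2(x_0)$.

For the second family, let $k$ be the largest integer with $x:=\delta^{k+1}x_0\ge y$. Then $x\to y$ and $k\to\infty$, so $h_k\to\infty$. In period $0$ the seller offers $(x,\tl x)$. The high type rejects. The low type accepts with the probability that makes the posterior ratio equal to $h_k$, and plan $k$ follows. Both types are indifferent: the low type earns zero either way, and $(\tu-\tl)x=\delta^{k+1}D$.

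The low type's acceptance probability tends to one. By \eqref{eq:growth}, all but a geometrically small share of the high type's mass trades in the first $j$ periods of plan $k$. For fixed $j$, the margins in these periods tend to $S(\tu)-(\tu-\tl)y$. Total profit thus tends to $\Pi_2(y)$. Every other offer in period $0$ is answered as in the first family and earns at most $\Pi_2(x_0)+o(1)$. For $\delta$ close to one, no deviation is profitable.
\end{proof}

\end{document}
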